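\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[USenglish]{babel}

\newtheorem{atheorem}{Theorem}
\newtheorem{alemma}{Lemma}
\newtheorem{acorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{adefinition}{Definition}
\newtheorem{aexample}{Example}
\newtheorem{aremark}{Remark}

\begin{document}

\title{\textbf{A Short Proof of the Farsighted Stability\\ of Top Trading Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atay, Mauleon and Vannetelbosch show that, in every school choice problem, the Top Trading Cycles (TTC) matching forms by itself a farsighted stable set. We give a short and self-contained proof. As long as some students prefer their current school to their TTC assignment, one round of applications to a single school reduces their number. When no such student is left, everybody withdraws and then takes her TTC assignment. The same proof applies to a class of algorithms that includes First Clinch and Trade, Clinch and Trade, and Equitable Top Trading Cycles.
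\end{abstract}

\section{Introduction}\label{S1}

In the school choice model of Abdulkadiro\u{g}lu and S\"onmez (2003), seats are allocated on the basis of students' preferences and schools' priorities. Their Top Trading Cycles (TTC) mechanism, which adapts Gale's algorithm for housing markets (Shapley and Scarf, 1974), lets students trade priorities. Its outcome is Pareto efficient, but a student may be turned away from a school that admits someone she outranks. A myopic student would then challenge the outcome.

Atay, Mauleon and Vannetelbosch (2022a, 2025) study students who judge a deviation by the matching to which it eventually leads. Their main theorem states that the TTC matching alone forms a farsighted stable set: a farsighted improving path leads to it from every other matching.\footnote{We use the definitions of the 2022 version, and our comparisons refer to that version. We have not had access to the text of the journal version.} Their proof replays the algorithm cycle by cycle. The students of a cycle enter the schools that point to them, leave those schools, and take their TTC seats, while the matches made for earlier cycles have to be kept intact. Three further constructions treat the variations of TTC due to Morrill (2015) and Hakimov and Kesten (2018).

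Is it necessary to rebuild the TTC matching one cycle at a time? We show that it is not. Call a student an objector if she prefers her current school to her TTC assignment. Take an objector whom the algorithm removes first. The students who traded the seats of her school were removed before her, so none of them objects, and enough of them outrank her to fill the school. When they all apply there, she loses her seat and nobody becomes an objector. We repeat this move until no objector is left. All students are then willing to withdraw and to form the TTC matching.

This argument keeps track of one number, the number of objectors. It has no partial matching to protect and no distinction between types of cycles, and it uses no earlier result. The algorithm enters only through individual rationality and one elementary lemma. To cover the three variations it is enough to check that lemma, which we do for all of them at once.

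Several ingredients come from earlier work. The idea of entering a school only to push another student out of it is that of Atay, Mauleon and Vannetelbosch (2022a). Paths that first dissolve matches and then form the end matching are used by Mauleon, Vannetelbosch and Vergote (2011) in two-sided markets.\footnote{See Chwe (1994) and Ray and Vohra (2015) for farsighted stability in general, and Kawasaki (2010) and Klaus, Klijn and Walzl (2010) for housing markets.} Looking at the first agent who does better than under TTC is the classical way to prove its core and efficiency properties (Shapley and Scarf, 1974; Roth and Postlewaite, 1977).

Two other papers are closely related. Atay, Mauleon and Vannetelbosch (2022b) adapt the cycle-by-cycle construction to agents who move one at a time, when all capacities equal one. Do\u{g}an and Ehlers (2023) prove the existence of myopic-farsighted stable sets in matching markets and obtain a foundation for a different mechanism, efficiency-adjusted deferred acceptance.

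Section \ref{S2} sets out the model. Section \ref{S3} recalls the TTC algorithm and proves the lemma. Section \ref{S4} defines farsighted stable sets and proves the theorem. Section \ref{S5} extends it to the three variations, and Section \ref{S6} concludes.

\section{School choice problems}\label{S2}

A school choice problem $\langle I,S,q,P,F\rangle$ has five components:
\begin{itemize}
\item[(\textbf{i})] a finite set $I$ of students;
\item[(\textbf{ii})] a finite set $S$ of schools;
\item[(\textbf{iii})] a capacity $q_s$ for each school $s$;
\item[(\textbf{iv})] for each student $i$, a strict preference $P_i$ over $S\cup\{i\}$, where $i$ stands for being unassigned;
\item[(\textbf{v})] for each school $s$, a strict priority order $F_s$ over $I$.
\end{itemize}
We write $x\,R_i\,y$ if $x\,P_i\,y$ or $x=y$. Student $i$ \emph{outranks} student $j$ at $s$ if $F_s$ gives $i$ the higher priority.

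A matching $\mu$ gives each student $i$ an assignment $\mu(i)\in S\cup\{i\}$ in such a way that $\mu(s)=\{i\in I\mid \mu(i)=s\}$ satisfies $\#\mu(s)\le q_s$ for every school $s$. It is individually rational if $\mu(i)\,R_i\,i$ for all $i$. We denote by $\mu^{\emptyset}$ the matching in which all students are unassigned.

\section{The Top Trading Cycles algorithm}\label{S3}

Call a school \emph{available} if it has a seat left. The TTC algorithm of Abdulkadiro\u{g}lu and S\"onmez (2003) starts with all students and all seats.

\begin{itemize}
\item[Step $k\ge1$.] Every remaining student points to her best option among the available schools and herself. Every available school points to the remaining student it ranks highest. The arrows form at least one cycle, possibly a student pointing to herself, and distinct cycles are disjoint. The students in these cycles receive what they point to and are removed. Each school in a cycle thus gives up one seat.
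\item[End.] Once no student remains, the assignments made form the TTC matching $\mu^T$.
\end{itemize}

A student can always point to herself, so $\mu^T$ is individually rational. For each school $s$, let $A_s$ be the set of students who belong, at some step, to a cycle containing $s$.

\begin{alemma}\label{L1}
Suppose that student $j$ prefers school $s$ to $\mu^T(j)$. Then
\begin{itemize}
\item[(\textbf{a})] every $i\in A_s$ is removed at an earlier step than $j$ and satisfies $\mu^T(i)\,R_i\,s$;
\item[(\textbf{b})] $A_s$ contains $q_s$ students whom $\mu^T$ assigns to $s$;
\item[(\textbf{c})] $A_s$ contains $q_s$ students who outrank $j$ at $s$.
\end{itemize}
\end{alemma}

\begin{proof}
Student $j$ receives her best available option, so $s$ runs out of seats before the step at which she is removed. Hence $s$ belongs to exactly $q_s$ cycles, all formed before that step. Their members choose while $s$ is available, which gives (a). Each of these cycles contains a student who points to $s$, which gives (b). Each also contains a student to whom $s$ points while $j$ is still present, which gives (c).
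\end{proof}

\section{Farsighted Stable Sets for School Choice}\label{S4}

The three definitions below are those of Atay, Mauleon and Vannetelbosch (2022a). In a move from $\mu$ to $\mu'$, we call the students in $\mu'(s)\setminus\mu(s)$ the \emph{entrants} of $s$ and those in $\mu(s)\setminus\mu'(s)$ its \emph{leavers}.

\begin{adefinition}\label{D1}
A coalition $N\subseteq I\cup S$ can \emph{enforce} the move from $\mu$ to $\mu'$ if, for every school $s$,
\begin{itemize}
\item[(\textbf{i})] when $s$ has entrants, $N$ contains $s$ and all its entrants;
\item[(\textbf{ii})] when $s$ has leavers but no entrants, $N$ contains $s$ or all its leavers.
\end{itemize}
\end{adefinition}

\begin{adefinition}\label{D2}
A sequence of distinct matchings $\mu_0,\ldots,\mu_L$, with $L\ge1$, is a \emph{farsighted improving path} from $\mu_0$ to $\mu_L$ if each move from $\mu_l$ to $\mu_{l+1}$ can be enforced by a coalition $N_l$ such that
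\begin{itemize}
\item[(\textbf{i})] $\mu_L(i)\,R_i\,\mu_l(i)$ for every student $i\in N_l$, with strict preference for at least one of them;
\item[(\textbf{ii})] for every school $s\in N_l$ with $\#(\mu_l(s)\cup\mu_{l+1}(s))>q_s$, the leavers of $s$ can be paired with distinct entrants of $s$ so that each leaver is outranked at $s$ by her partner.
\end{itemize}
\end{adefinition}

\begin{adefinition}\label{D3}
A set $V$ of matchings is a \emph{farsighted stable set} if it has two properties.
\begin{itemize}
\item[(\textbf{i})] Internal stability (IS): no farsighted improving path leads from one matching in $V$ to another.
\item[(\textbf{ii})] External stability (ES): from each matching outside $V$, some farsighted improving path leads to a matching in $V$.
\end{itemize}
\end{adefinition}

\begin{atheorem}[Atay, Mauleon and Vannetelbosch, 2022a]\label{T1}
In every school choice problem $\langle I,S,q,P,F\rangle$, the set $\{\mu^T\}$ is a farsighted stable set.
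\end{atheorem}

\begin{proof}
Only (ES) needs an argument, so let $\mu\neq\mu^T$. Call $j$ an \emph{objector} at $\mu$ if $\mu(j)\,P_j\,\mu^T(j)$. By individual rationality, an unassigned student is never an objector. On a path ending at $\mu^T$, Definition \ref{D2}(i) asks that the coalition contain no objector and at least one student who does not hold her TTC assignment.

\medskip
\noindent\emph{Step 1: reducing the number of objectors.} If $\mu$ has objectors, let $j$ be one whom the algorithm removes earliest, and let $s=\mu(j)$. Let all members of $A_s$ apply to $s$. That is, move to the matching $\mu'$ in which $s$ enrolls the $q_s$ students it ranks highest in $\mu(s)\cup A_s$, the leavers of $s$ are unassigned, and everybody else stays where she is.

The coalition $A_s\cup\{s\}$ can enforce this move, since only $s$ has entrants and every student who enters $s$ or leaves another school is in $A_s$. It contains no objector, by Lemma \ref{L1}(a) and the choice of $j$. As $j$ occupies a seat at $s$, one of the $q_s$ students in Lemma \ref{L1}(b) does not hold her TTC assignment. So Definition \ref{D2}(i) holds. Definition \ref{D2}(ii) holds because $s$ ends up full, and thus has at least as many entrants as leavers, and every entrant outranks every leaver.

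By Lemma \ref{L1}(c), $j$ loses her seat and ceases to be an objector. Nobody becomes one: the leavers of $s$ are unassigned, and its entrants satisfy $\mu^T(i)\,R_i\,s$ by Lemma \ref{L1}(a). Repeating Step 1 therefore leads to a matching $\nu$ without objectors.

\medskip
\noindent\emph{Step 2: forming $\mu^T$.} If $\nu=\mu^T$, stop. Otherwise, let $I$ enforce the move from $\nu$ to $\mu^{\emptyset}$, and let $I\cup S$ enforce the move from $\mu^{\emptyset}$ to $\mu^T$, omitting a move that changes nothing. Each move starts at a matching that differs from $\mu^T$ and has no objector, so Definition \ref{D2}(i) holds. Definition \ref{D2}(ii) is vacuous for a move to or from $\mu^{\emptyset}$.

The matchings visited are distinct, since the number of objectors falls at every move until $\nu$ is reached and is zero from then on. They form a farsighted improving path from $\mu$ to $\mu^T$.
\end{proof}

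The next example shows how this path differs from the cycle-by-cycle one.

\begin{aexample}\label{Ex1}
There are four students and two schools, with $q_{s_1}=2$ and $q_{s_2}=1$. The tables list acceptable schools and priorities.
\begin{center}
\begin{tabular}[t]{cccc}
\multicolumn{4}{c}{Students}\\
\hline
$P_{i_1}$ & $P_{i_2}$ & $P_{i_3}$ & $P_{i_4}$\\
\hline
$s_2$ & $s_1$ & $s_1$ & $s_1$
\end{tabular}
\qquad
\begin{tabular}[t]{cc}
\multicolumn{2}{c}{Schools}\\
\hline
$F_{s_1}$ & $F_{s_2}$\\
\hline
$i_1$ & $i_2$\\
$i_3$ & $i_1$\\
$i_4$ & $i_3$\\
$i_2$ & $i_4$
\end{tabular}
\end{center}
\end{aexample}

The algorithm forms the cycles $(s_1,i_1,s_2,i_2)$, $(s_1,i_3)$ and $(i_4)$, in this order. Hence $\mu^T=\{(i_1,s_2),(i_2,s_1),(i_3,s_1),(i_4,i_4)\}$ and $A_{s_1}=\{i_1,i_2,i_3\}$. Start from
\[
\mu_0=\{(i_1,s_2),(i_2,s_1),(i_3,i_3),(i_4,s_1)\},
\]
where $i_4$ is the only objector. When the members of $A_{s_1}$ apply to $s_1$, we reach
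\[
\mu_1=\{(i_1,s_1),(i_2,i_2),(i_3,s_1),(i_4,i_4)\},
\]
which has no objector. The path is $\mu_0,\mu_1,\mu^{\emptyset},\mu^T$.

The matches of the first cycle are already in place at $\mu_0$, and our path undoes them without harm. A cycle-by-cycle construction has to preserve them, which takes some care. The formulas in Atay, Mauleon and Vannetelbosch (2022a) let $i_3$ replace the lowest-ranked student at $s_1$, who is $i_2$, a member of the first cycle. They have to be amended so that $s_1$ dismisses $i_4$ instead, as Definition \ref{D2} allows.

\begin{aremark}
Read literally, Definitions \ref{D1} and \ref{D2} let a school in the coalition dismiss students without replacing them. Such dismissals are contrary to the interpretation of the model, and they would make Theorem \ref{T1} trivial. The proof does not use them. A student loses a seat against her will only when her school fills all its seats with students who outrank her.
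\end{aremark}

\begin{aremark}
Like the original proof, ours uses coalitions in which some members keep their current assignment and some already hold their TTC assignment. Once dismissals without replacement are ruled out, the latter cannot be avoided. Let $q_{s_1}=1$ and $q_{s_2}=3$. Let $i_1$ accept only $s_2$, and let $i_2$ and $i_3$ accept only $s_1$. Let $F_{s_1}=i_1,i_3,i_2$, and let $s_2$ rank $i_2$ first. Then $\mu^T=\{(i_1,s_2),(i_2,s_1),(i_3,i_3)\}$. At $\{(i_1,s_2),(i_2,i_2),(i_3,s_1)\}$, only $i_1$ can displace the objector $i_3$. But $i_1$ already holds her TTC seat, and nobody can displace her from it.
\end{aremark}

The proof also bounds the length of the path independently of the number of students.

\begin{acorollary}\label{C1}
From every $\mu\neq\mu^T$, a farsighted improving path reaches $\mu^T$ in at most $\#S+2$ moves.
\end{acorollary}

\begin{proof}
Lemma \ref{L1}(c) applies to every objector enrolled at $s$, so the move of Step 1 displaces all of them. No entrant is ever an objector. Hence Step 1 uses each school at most once.
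\end{proof}

Atay, Mauleon and Vannetelbosch (2022a) read two different refinements off their own path: coalitions can be confined to single cycles, and it suffices that students look three moves ahead. These are not part of Theorem \ref{T1}, and our path does not yield them.

\section{Three Variations of the TTC Algorithm}\label{S5}

Consider any algorithm that removes students in steps, giving them their final assignments within the capacities, until no student remains. Let $r_s$ be the number of seats left at $s$ at the start of a step. Borrowing a term from Morrill (2015), we say that a remaining student is \emph{guaranteed} $s$ at that step if fewer than $r_s$ remaining students outrank her at $s$. We impose two conditions on a step.
\begin{itemize}
\item[(\textbf{A})] Each student removed receives her best option among being unassigned and the schools available at the start of the step.
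\item[(\textbf{B})] If the step assigns $d$ seats of a school $s$, it removes at least $d$ students who are guaranteed $s$.
\end{itemize}

\begin{alemma}\label{L2}
If a step satisfies (B), a student who is guaranteed $s$ at that step and is not removed is guaranteed $s$ at the next step.
\end{alemma}

\begin{proof}
At most $r_s$ students are guaranteed $s$, and they outrank all other remaining students. If $d$ seats of $s$ are assigned, then $r_s-d$ seats and at most $r_s-d$ of these students are left.
\end{proof}

\begin{atheorem}\label{T2}
If every step of an algorithm satisfies (A) and (B), and $\mu^*$ is its outcome, then $\{\mu^*\}$ is a farsighted stable set.
\end{atheorem}

\begin{proof}
The proof of Theorem \ref{T1} uses only individual rationality, which follows from (A), and the conclusions of Lemma \ref{L1}. We check these for $\mu^*$, now taking $A_s$ to be the set of students removed at steps at whose start $s$ is available.

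Let $s\,P_j\,\mu^*(j)$. By (A), $s$ runs out of seats before the step at which $j$ is removed, and (a) and (b) follow. Student $j$ is not guaranteed $s$ at that step, as $r_s=0$. By Lemma \ref{L2}, she is not guaranteed $s$ at any earlier step either. So every student who is guaranteed $s$ at some step outranks $j$. Summing (B) over the steps at which $s$ is available shows that $A_s$ contains at least $q_s$ such students, which is (c).
\end{proof}

We now recall the features of the three variations that matter for (A) and (B). In each of them, a student who has no acceptable school left is removed unassigned, which is consistent with both conditions.

\subsection{First Clinch and Trade, and Clinch and Trade}

The two algorithms of Morrill (2015) remove students in two ways. Either a cycle is carried out as in TTC, or a student \emph{clinches} her favorite available school, which means that she receives it without trading. Under Clinch and Trade (CT), she may clinch only a school that she is currently guaranteed. Under First Clinch and Trade (FCT), she may clinch only a school that she was guaranteed at the outset. We count successive rounds of clinching as separate steps.

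Condition (A) is immediate. We prove (B) by induction on the steps. A student who clinches $s$ is currently guaranteed $s$, by definition under CT and by Lemma \ref{L2} applied to the earlier steps under FCT. Associate a clinched seat of $s$ with the student who clinches it, and a traded seat of $s$ with the student to whom $s$ points. These students are distinct, are guaranteed $s$, and are removed at that step. Thus (B) holds.

\subsection{Equitable Top Trading Cycles}

In the Equitable Top Trading Cycles (ETTC) algorithm of Hakimov and Kesten (2018), students hold seats provisionally. Whenever the seats of $s$ are distributed, its $r_s$ remaining seats go, one each, to the remaining students it ranks highest. Every pair $(i,s)$ in which $i$ holds a seat of $s$ points to one pair whose school is the favorite available school of $i$. The rule that selects this pair plays no role here. Every student who appears in a cycle of pairs receives her favorite available school and is removed.

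Again (A) is immediate, and we prove (B) by induction. A holder of a seat of $s$ is guaranteed $s$ when she obtains it, and remains so by Lemma \ref{L2}. Each student assigned to $s$ at the current step appears in a pair that points, along a cycle, to some pair $(i',s)$. Cycles are disjoint and a pair has only one predecessor in its cycle, so different students give different holders $i'$. All these holders are removed at that step, which proves (B).

We thus recover Theorems 2, 3 and 4 of Atay, Mauleon and Vannetelbosch (2022a).

\begin{acorollary}\label{C2}
In every school choice problem, each of the FCT, CT and ETTC matchings forms by itself a farsighted stable set.
\end{acorollary}

\section{Conclusion}\label{S6}

The farsighted stability of the TTC matching comes from one fact: an objector whom the algorithm removes first can be displaced by students who do not object, without creating a new objector. The way in which seats are traded matters little. It is enough that students leave with their best available option and that every seat assigned is accompanied by the departure of a student who was guaranteed that school.

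\section*{References}

\begin{description}

\item[Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003),] ``School choice: A mechanism design approach'', \textit{American Economic Review} 93, 729--747.

\item[Atay, A., A. Mauleon, and V. Vannetelbosch (2022a),] ``School choice with farsighted students'', arXiv:2212.07108.

\item[Atay, A., A. Mauleon, and V. Vannetelbosch (2022b),] ``Limited farsightedness in priority-based matching'', arXiv:2212.07427.

\item[Atay, A., A. Mauleon, and V. Vannetelbosch (2025),] ``School choice with farsighted students'', \textit{Games and Economic Behavior} 149, 148--163.

\item[Chwe, M. S.-Y. (1994),] ``Farsighted coalitional stability'', \textit{Journal of Economic Theory} 63, 299--325.

\item[Do\u{g}an, B., and L. Ehlers (2023),] ``Existence of myopic-farsighted stable sets in matching markets'', \textit{Proceedings of the 24th ACM Conference on Economics and Computation}, 536.

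\item[Hakimov, R., and O. Kesten (2018),] ``The equitable top trading cycles mechanism for school choice'', \textit{International Economic Review} 59, 2219--2258.

\item[Kawasaki, R. (2010),] ``Farsighted stability of the competitive allocations in an exchange economy with indivisible goods'', \textit{Mathematical Social Sciences} 59, 46--52.

\item[Klaus, B., F. Klijn, and M. Walzl (2010),] ``Farsighted house allocation'', \textit{Journal of Mathematical Economics} 46, 817--824.

\item[Mauleon, A., V. Vannetelbosch, and W. Vergote (2011),] ``Von Neumann--Morgenstern farsightedly stable sets in two-sided matching'', \textit{Theoretical Economics} 6, 499--521.

\item[Morrill, T. (2015),] ``Two simple variations of top trading cycles'', \textit{Economic Theory} 60, 123--140.

\item[Ray, D., and R. Vohra (2015),] ``The farsighted stable set'', \textit{Econometrica} 83, 977--1011.

\item[Roth, A.E., and A. Postlewaite (1977),] ``Weak versus strong domination in a market with indivisible goods'', \textit{Journal of Mathematical Economics} 4, 131--137.

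\item[Shapley, L.S., and H. Scarf (1974),] ``On cores and indivisibility'', \textit{Journal of Mathematical Economics} 1, 23--37.

\end{description}

\end{document}
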